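\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\SLZ}{\mathrm{SL}_2(\Z)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Odd derivative period polynomials in large weight]
{Odd Derivative Period Polynomials in Large Weight: A Short Proof by Moment Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
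\subjclass[2020]{Primary 11F67, 30C15; Secondary 11F11, 26D15}
\keywords{derivative period polynomial, odd part, unit-circle zeros, moment inequality}

\begin{document}

\begin{abstract}
Let $f$ be a level-one Hecke eigenform of sufficiently large weight, and form
the period polynomial of the $m$-th derivative of its completed $L$-function.
Jin proved that, for every $m\ge0$, the nonzero zeros of the odd part lie on
the unit circle, apart from one possible quartet of simple real zeros.

We give a short, self-contained proof.  Chebyshev's inequality traps the
coefficients of a model polynomial between those of $(1+\rho w/n)^n$ and
$e^{\rho w}$, uniformly in $m$.  The theorem then reduces to the fact that one
increasing phase function does not exceed $2\pi$.  The proof uses no
saddle-point analysis, no expansion of derivatives of the Gamma function, and
only the trivial bound for Hecke eigenvalues.  It also yields Jin's logarithmic
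transition and his fixed-weight theorem.
\end{abstract}

\maketitle

\section{Introduction}

The functional equation makes the zeros of a period polynomial symmetric about
the unit circle, and for a Hecke eigenform nearly all of them lie on it.  Jin
\cite{Jin} recently showed that, in large weight, this remains true for the odd
parts of the polynomials built from $L$-derivatives of any order: at most four
nonzero zeros leave the circle, and they are real.  His proof follows a saddle
point through several ranges of the derivative order, each with its own
argument.  We replace that analysis by two monotonicity properties of moments
and an integration by parts.

Let $f(\tau)=\sum_{j\ge1}a_f(j)e^{2\pi ij\tau}$ be a cuspidal Hecke eigenform
of even weight $k\ge12$ for $\SLZ$, normalized by $a_f(1)=1$.  Its coefficients
are real, and its completed $L$-function is
\[
 \Lambda_f(s)=(2\pi)^{-s}\Gamma(s)L_f(s)=\int_0^\infty f(iy)y^{s-1}\,dy.
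\]
For an integer $m\ge0$, put
\[
 Q_{f,m}(z)=\sum_{n=0}^{k-2}\binom{k-2}{n}i^{1-n}\Lambda_f^{(m)}(n+1)z^{k-2-n},
\]
and let $Q^-_{f,m}(z)=(Q_{f,m}(z)-Q_{f,m}(-z))/2$.  We write $\D$ for the open
unit disk and $\T$ for its boundary.  Zeros are counted with multiplicity unless
they are called distinct.

Conrey, Farmer and Imamoglu \cite{CFI} showed that $0$, $\pm\frac12$ and $\pm2$
are the only zeros of $Q^-_{f,0}$ off $\T$.  Diamantis and Rolen
\cite{DR,DRSurvey} predicted a similar picture for all $m$.  We use the
formulation in \cite{Jin}.

\begin{conjecture}[Diamantis--Rolen]
\label{conj:DR}
For all $f$ and $m$, the polynomial $Q^-_{f,m}$ is not identically zero, and its
zeros belong to $\T\cup\{0,\pm b,\pm b^{-1}\}$ for some $b>0$.
\end{conjecture}

\subsection*{Main results}
The statements below are due to Jin \cite[Theorems 1.2--1.4 and
Corollary 1.5]{Jin}; our contribution is the proof.  The first is his main
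theorem.

\begin{theorem}[Large weight]
\label{thm:main}
There is an absolute constant $K_0$ with the following property.  Let $f$ be a
normalized level-one Hecke eigenform of weight $k\ge K_0$, and let $m\ge0$ be
any integer.  Then $Q^-_{f,m}$ has degree $k-3$ and a simple zero at the origin.
Either all its other zeros lie on $\T$, or the exceptions are exactly four
simple zeros $\pm b,\pm b^{-1}$ with $0<b<1$.
\end{theorem}

Which alternative holds depends on the size of $m$ relative to
$m_c(k)=(k-1)\log((k-1)/\pi)$.

\begin{theorem}[The transition]
\label{thm:transition}
Suppose that $k\to\infty$ and $m/m_c(k)\to\theta\in(0,\infty)$, with
$\theta\ne1$.  For large $k$, uniformly in $f$, all zeros of $Q^-_{f,m}$ are
simple.  If $\theta<1$, the quartet is present and $b\to(1+\theta)/2$.  If
$\theta>1$, it is absent.
\end{theorem}

For $\theta=1$, the assertion in \cite{Jin} is contained in
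Theorem~\ref{thm:main}.

\subsection*{Fixed weight and finite exceptions}
The same algebraic lemmas apply when only $m$ grows.

\begin{theorem}[Fixed weight]
\label{thm:fixed}
Fix $k$.  For all large $m$ and every $f$ of weight $k$, the polynomial
$Q^-_{f,m}(z)/z$ has $k-4$ zeros, all simple and on $\T$.  Its monic multiple
differs from $z^{k-4}+(-1)^m$ by a polynomial whose coefficients tend to $0$ as
$m\to\infty$.
\end{theorem}

\begin{corollary}[Finitely many exceptions]
\label{cor:finite}
Conjecture~\ref{conj:DR} holds for all but finitely many triples $(k,f,m)$.
\end{corollary}

\subsection*{Outline of the proof}
Put $N=k-2$.  Theorem~\ref{thm:main} is proved in three steps.

\medskip
\noindent\emph{Reduction to a phase (Section~\ref{sec:reduction}).}
Up to sign, $Q^-_{f,m}$ equals $p(z)\pm z^Np(1/z)$, where $p(x)=\im H(ix)$ for
real $x$ and
\begin{equation}
 H(w)=\int_1^\infty f(iy)(\log y)^m(y+w)^N\,dy.
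 \label{eq:H}
\end{equation}
If $\re(H'/H)>0$ on $\overline\D$, the zeros of $p$ in $\D$ are real and are
counted by the increasing function $\Theta(x)=\arg H(ix)$.  If also
$\Theta(1)\le2\pi$, there are at most three of them.  A deformation carries this
conclusion from $p$ to $Q^-_{f,m}$.

\medskip
\noindent\emph{Moment inequalities (Section~\ref{sec:moments}).}
We replace $f(iy)$ by $e^{-2\pi y}$ and bound all coefficients of the resulting
polynomial from both sides.  These bounds give $H'/H=\rho(1+O(1/k))$ on
$\overline\D$, where $\rho\in(0,2\pi)$ is a ratio of two moments.

\medskip
\noindent\emph{The phase bound (Section~\ref{sec:phase}).}
The inequality $\Theta(1)\le2\pi$ is now clear unless $\rho$ is near $2\pi$.
There, an integration by parts expresses $2\pi-H'/H$ through the model of order
$m-1$, and the same estimate determines the sign of its real part.

\medskip
Section~\ref{sec:consequences} derives the other results and is not needed for
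Theorem~\ref{thm:main}.

\subsection*{Related work}
Writing an odd period polynomial as $p(z)+z^Np(1/z)$, with $p$ close to a sine,
is the method of \cite{CFI}.  Full period polynomials were treated in
\cite{ER,JMOS}.  From \cite{Jin} we take the use of the split Mellin integral in
this problem, the model moments with their recurrence and scaling bound, and the
idea of a sine whose frequency moves with $m$.  Our $\rho$ plays the part of his
$2\pi\alpha_{k,m}$.  The winding count and the fixed-weight argument in
Section~\ref{sec:consequences} are also his, in condensed form.

The proof in \cite{Jin} has separate arguments for the frequencies near $0$,
near $\pi$, near $2\pi$, and in between, and it invokes \cite{CFI} for $m=0$.
Here small frequencies need no attention, because the error in $H'/H$ is
relative.  Frequencies near $\pi$ need none either, because
Lemma~\ref{lem:completion} excludes nonreal zeros in $\D$ even when $p$ vanishes
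on $\T$.  Near $2\pi$, the identity \eqref{eq:defect} replaces the
Bell-polynomial expansions of \cite[Appendix A]{Jin}.

Our tools are classical.  Lemma~\ref{lem:phase} is a local form of the
Hermite--Biehler argument.  The deformation in Lemma~\ref{lem:completion} adapts
the one used by Lal\'{\i}n and Smyth \cite[Theorem 1]{LS}.  The monotonicity in
$n$ in Lemma~\ref{lem:ratios} is a case of Lyapunov's inequality and of its
reversal for log-concave densities, for which see \cite{KPB}.  All three lemmas
are proved below, and no result of \cite{Jin} or \cite{CFI} is assumed.

\subsection*{Scope}
The constant $K_0$ is effective (Remark~\ref{rem:effective}).  We do not settle
the finitely many cases left by Corollary~\ref{cor:finite}.  Nor do we rederive
the refinements in \cite{Jin} on the width of the transition and the first-order
position of $b$.

\section{The half-range integral and its signed-reciprocal completion}
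\label{sec:reduction}

This section contains no estimates.  It expresses $Q^-_{f,m}$ through the real
polynomial $H$ of \eqref{eq:H} and gives conditions on $H$ that imply
Theorem~\ref{thm:main}.

\subsection{The exact decomposition}

Put
\[
 p(z)=\frac{H(iz)-H(-iz)}{2i},\qquad p^*(z)=z^Np(1/z).
\]
Both are real odd polynomials of degree less than $N$.  The coefficients of $z$
and $z^{N-1}$ in $p$ give
\begin{equation}
 p'(0)=H'(0),\qquad
 |(p^*)'(0)|=N\left|\int_1^\infty f(iy)(\log y)^m\,y\,dy\right|.
 \label{eq:ends}
\end{equation}

\begin{lemma}[Decomposition of the odd part]
\label{lem:decomposition}
We have $Q^-_{f,m}=i^k\bigl(p+(-1)^mp^*\bigr)$.  If $m=0$, then $p(1)=0$.
\end{lemma}

\begin{proof}
By the binomial theorem,
\[
 Q_{f,m}(z)=i\int_0^\infty f(iy)(\log y)^m(z-iy)^N\,dy,
\]
and $(z-iy)^N=-i^k(y+iz)^N$.  On $(0,1)$, substitute $1/y$ for $y$ and use
$f(i/y)=i^ky^kf(iy)$.  This gives
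\[
 Q_{f,m}(z)=-i^{k+1}\bigl(H(iz)-(-1)^mz^NH(-i/z)\bigr).
\]
The odd parts of $H(iz)$ and $z^NH(-i/z)$ are $ip$ and $-ip^*$, which proves the
first assertion.

The second is a classical period relation.  We have
$Q_{f,0}(z)=\int_0^{i\infty}f(\tau)(\tau-z)^N\,d\tau$.  Periodicity and the
substitution $\tau=-1/\sigma$ give, with paths in the upper half-plane,
\[
 Q_{f,0}(1)-Q_{f,0}(-1)=\int_{-1}^{1}f(\tau)\tau^N\,d\tau
 =\int_{1}^{-1}f(\sigma)\,d\sigma=0.
\]
The left side is $4i^kp(1)$.
\end{proof}

\subsection{Zeros in the disk}

\begin{lemma}[Zeros from the phase]
\label{lem:phase}
Suppose that $H(0)>0$, and that $H\ne0$ and $\re(H'/H)>0$ on $\overline\D$.  Put
\[
 \Theta(x)=\int_0^x\re\frac{H'}{H}(it)\,dt\qquad(-1\le x\le1).
\]
Then $\Theta$ is odd and strictly increasing.  The zeros of $p$ in
$\overline\D$ are real and simple, and they are the points at which
$\Theta\in\pi\Z$.
\end{lemma}

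\begin{proof}
Since $\partial_u\log|H(u+iv)|=\re(H'/H)>0$, the modulus of $H$ strictly
increases along each horizontal chord of $\overline\D$.  Let $z\in\overline\D$
be a zero of $p$, and put $w=iz$.  Then $|H(w)|=|H(-w)|=|H(-\overline w)|$.  The
points $w$ and $-\overline w$ lie on one chord, so they coincide and $z$ is
real.  For real $x$, the number $\Theta(x)$ is the continuous argument of
$H(ix)$, so
\[
 p(x)=\im H(ix)=|H(ix)|\sin\Theta(x).
\]
The remaining claims follow from $\Theta'>0$ and $H(-ix)=\overline{H(ix)}$.
\end{proof}

\begin{lemma}[Passage to the completion]
\label{lem:completion}
Suppose that $|(p^*)'(0)|<|p'(0)|$ and that $p$ has $\nu\le3$ zeros in $\D$, all
real.  Then each of $p\pm p^*$ has a simple zero at the origin and at most $\nu$
zeros in $\D$, all real.
\end{lemma}

\begin{proof}
For $-1\le\lambda\le1$, the real odd polynomial $P_\lambda=p+\lambda p^*$ has a
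simple zero at the origin.  The rational function $p^*/p$ has modulus $1$ on
$\T$, once common factors are cancelled.  Hence, for $|\lambda|<1$, the quotient
$P_\lambda/p$ has positive real part on $\T$.  By the argument principle,
$P_\lambda$ has exactly $\nu$ zeros in $\D$.

If $\nu=1$, the origin is the only one.  Otherwise $\nu=3$, and the zeros are
$0$ and $\pm b_\lambda$ with $b_\lambda\ne0$.  This set is stable under
conjugation, so $b_\lambda^2$ is real.  It depends continuously on
$\lambda\in(-1,1)$, never vanishes, and is positive at $\lambda=0$.  Thus
$b_\lambda$ is always real.  Now let $\lambda\to\pm1$ and apply Hurwitz's
theorem in $\D$.
\end{proof}

\section{Uniform moment estimates}
\label{sec:moments}

We first study $H$ with $f(iy)$ replaced by $e^{-2\pi y}$, and then bound the
other Fourier modes.  In this section and the next, all implied constants are
absolute.  In particular, they do not depend on $m$ or $f$.

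\subsection{The model polynomials}

For integers $n,m\ge0$, put
\[
 G_{n,m}(w)=\int_1^\infty e^{-2\pi y}(\log y)^m(y+w)^n\,dy,
 \qquad J_{n,m}=G_{n,m}(0).
\]
Let $\E_{n,m}$ denote the mean for the probability density
$J_{n,m}^{-1}e^{-2\pi y}(\log y)^my^n$ on $(1,\infty)$.  For $n\ge1$, we have
$G_{n,m}'=nG_{n-1,m}$, and we define
\[
 \rho_{n,m}=\frac{nJ_{n-1,m}}{J_{n,m}}=n\,\E_{n,m}[1/y].
\]

\begin{lemma}[Monotonicity of the moment ratios]
\label{lem:ratios}
We have $0<\rho_{n,m}<2\pi$.  The number $\rho_{n,m}$ is nondecreasing in $n$,
while $\rho_{n,m}/n$ is nonincreasing in both $n$ and $m$.
\end{lemma}

\begin{proof}
Integration by parts gives $2\pi-\rho_{n,0}=e^{-2\pi}/J_{n,0}$ and
\begin{equation}
 2\pi-\rho_{n,m}=\frac{mJ_{n-1,m-1}}{J_{n,m}}
 =m\,\E_{n,m}\!\left[\frac1{y\log y}\right]\qquad(m\ge1).
 \label{eq:parts}
\end{equation}
Hence $\rho_{n,m}<2\pi$.  If $g$ decreases and $h$ increases, then
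$\E[gh]\le\E[g]\,\E[h]$.  This is Chebyshev's inequality, obtained by averaging
$(g(y)-g(y'))(h(y)-h(y'))\le0$ over $y$ and $y'$.  Taking $h=y$ or $h=\log y$
shows that $\E_{n,m}[g]$ is nonincreasing in $n$ and in $m$.  With $g=1/y$, this
is the claim about $\rho_{n,m}/n$.  With $g=1/(y\log y)$, it shows that
$\rho_{n,m}$ is nondecreasing in $n$ when $m\ge1$.  For $m=0$, use instead that
$J_{n,0}$ increases with $n$.
\end{proof}

\begin{lemma}[Exponential approximation]
\label{lem:exp}
Let $n\ge1$ and $\rho=\rho_{n,m}$.  The coefficients of
$G_{n,m}(w)/J_{n,m}=\sum_{r\ge0}c_rw^r$ satisfy
\begin{equation}
 \binom nr\Bigl(\frac\rho n\Bigr)^r\le c_r\le\frac{\rho^r}{r!}.
 \label{eq:sandwich}
\end{equation}
Consequently,
\begin{equation}
 G_{n,m}(w)=J_{n,m}e^{\rho w}\bigl(1+O(1/n)\bigr)\qquad(|w|\le1).
 \label{eq:exp}
\end{equation}
\end{lemma}

\begin{proof}
For $r>n$ we have $c_r=0=\binom nr$.  For $r\le n$,
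\[
 c_r=\binom nr\frac{J_{n-r,m}}{J_{n,m}}
 =\binom nr\prod_{l=n-r+1}^{n}\frac{\rho_{l,m}}{l}
 =\frac1{r!}\prod_{l=n-r+1}^{n}\rho_{l,m}.
\]
Lemma~\ref{lem:ratios} gives $\rho_{l,m}/l\ge\rho/n$ and $\rho_{l,m}\le\rho$,
which proves \eqref{eq:sandwich}.  For $|w|\le1$, it follows that
\[
 \left|e^{\rho w}-\frac{G_{n,m}(w)}{J_{n,m}}\right|
 \le\sum_{r\ge0}\Bigl(\frac{\rho^r}{r!}-c_r\Bigr)
 \le e^\rho-\Bigl(1+\frac\rho n\Bigr)^n\le\frac{\rho^2e^\rho}{2n},
\]
where the last step uses $\log(1+x)\ge x-x^2/2$ for $x\ge0$.  Since $\rho<2\pi$
and $|e^{\rho w}|\ge e^{-2\pi}$, this gives \eqref{eq:exp}.
\end{proof}

\subsection{From the model to the eigenform}

Comparing the two sides of $T_jf=a_f(j)f$ at a point where
$(\im\tau)^{k/2}|f(\tau)|$ is maximal gives the trivial bound
\[
 |a_f(j)|\le j^{k/2-1}\sum_{d\mid j}d\le j^{k/2+1}.
\]
Put $\kappa=2/\sqrt5<1$.

\begin{lemma}[Higher Fourier modes]
\label{lem:modes}
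For $n\in\{N-1,N\}$,
\[
 \int_1^\infty\bigl|f(iy)-e^{-2\pi y}\bigr|(\log y)^m(y+1)^n\,dy
 \ll\kappa^kJ_{n,m}.
\]
\end{lemma}

\begin{proof}
For every $j\ge2$,
\[
 \int_1^\infty e^{-2\pi jy}(\log y)^m(y+1)^n\,dy
 \le\min\{e^{2\pi j},2^n\}\,j^{-n-1}J_{n,m}.
\]
For the first bound substitute $u=j(y+1)$.  For the second use $y+1\le2y$ and
substitute $u=jy$.  In both cases $0\le\log y\le\log u$.  Since
$|a_f(j)|j^{-n-1}\le j^{3-k/2}$ and $k\ge12$, the integral in the lemma is at
most $J_{n,m}$ times
\[
 e^{8\pi}\sum_{j=2}^4j^{3-k/2}+2^k\sum_{j\ge5}j^{3-k/2}\ll\kappa^k.
 \qedhere
\]
\end{proof}

\section{The phase bound and the large-weight theorem}
\label{sec:phase}

We now check the hypotheses of Lemmas~\ref{lem:phase} and~\ref{lem:completion}.
Throughout this section $k$ exceeds a sufficiently large absolute constant, and
we abbreviate
\[
 G=G_{N,m},\qquad J=J_{N,m},\qquad\rho=\rho_{N,m}.
\]

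\begin{proposition}[The logarithmic derivative]
\label{prop:logder}
On $\overline\D$ we have $H(w)=Je^{\rho w}(1+O(1/k))$ and
\begin{equation}
 \frac{H'}{H}=\frac{G'}{G}\bigl(1+O(\kappa^k)\bigr)
 =\rho\bigl(1+O(1/k)\bigr).
 \label{eq:logder}
\end{equation}
Moreover, $|(p^*)'(0)|<p'(0)$.
\end{proposition}

\begin{proof}
Note that $NJ_{N-1,m}=\rho J$ and that $\rho(1-1/N)\le\rho_{N-1,m}\le\rho$ by
Lemma~\ref{lem:ratios}.  Applying Lemma~\ref{lem:exp} with $n=N$ and $n=N-1$
therefore gives
\[
 G(w)=Je^{\rho w}\bigl(1+O(1/k)\bigr),\qquad
 G'(w)=\rho Je^{\rho w}\bigl(1+O(1/k)\bigr).
\]
Lemma~\ref{lem:modes} gives $H-G\ll\kappa^kJ$ and $H'-G'\ll\kappa^k\rho J$.
Since $|e^{\rho w}|\ge e^{-2\pi}$, the stated estimates follow.

In particular, $p'(0)=H'(0)=\rho J(1+O(1/k))$.  On the other hand,
$J_{1,m}\le J_{N-2,m}\le2\pi J_{N-1,m}/(N-1)$.  Thus \eqref{eq:ends} and
Lemma~\ref{lem:modes} give
\[
 |(p^*)'(0)|\le NJ_{1,m}+O(\kappa^k\rho J)\ll\rho J/k.\qedhere
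\]
\end{proof}

Lemma~\ref{lem:phase} therefore applies for every $m\ge0$, and
\begin{equation}
 \Theta(1)=\rho\bigl(1+O(1/k)\bigr).
 \label{eq:theta}
\end{equation}

\begin{proposition}[The phase bound]
\label{prop:phase}
We have $\Theta(1)\le2\pi$.
\end{proposition}

\begin{proof}
\noindent\emph{The cases $\rho\le6$ and $m=0$.}
If $\rho\le6$, the claim follows from \eqref{eq:theta}.  If $m=0$, then
$p(1)=0$ by Lemma~\ref{lem:decomposition}.  So $\Theta(1)$ is a multiple of
$\pi$, and it is less than $3\pi$ by \eqref{eq:theta}.

\smallskip
\noindent\emph{The case $\rho>6$ and $m\ge1$.}
Put $\delta=2\pi-\rho$ and $\rho'=\rho_{N-1,m-1}$.  By \eqref{eq:parts} and the
Cauchy--Schwarz inequality,
\[
 \delta\ge\E_{N,m}[y^{-2}]\ge(\rho/N)^2>k^{-2}.
\]
Lemma~\ref{lem:ratios} gives $\rho(1-1/N)\le\rho'<2\pi$, so $|\rho'-\rho|<1$.
Integration by parts, with no boundary term because $m\ge1$, gives
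\begin{equation}
 2\pi G(w)-G'(w)=m\int_1^\infty e^{-2\pi y}(\log y)^{m-1}\frac{(y+w)^N}{y}\,dy.
 \label{eq:defect}
\end{equation}
For $|w|\le1$ and $y\ge1$, the quotient $(y+w)^N/y$ differs from $(y+w)^{N-1}$
by at most $2(y+1)^{N-2}$.  Hence the right side of \eqref{eq:defect} differs
from $mG_{N-1,m-1}(w)$ by at most
\[
 2mG_{N-2,m-1}(1)\le2me^{2\pi}J_{N-2,m-1}
 \le\frac{4\pi e^{2\pi}}{N-1}\,mJ_{N-1,m-1},
\]
by \eqref{eq:sandwich} and Lemma~\ref{lem:ratios}.  Now
$mJ_{N-1,m-1}=\delta J$ by \eqref{eq:parts}.  Applying \eqref{eq:exp} to
$G_{N-1,m-1}$ and to $G$, we obtain
\begin{equation}
 2\pi-\frac{G'}{G}(w)=\delta e^{(\rho'-\rho)w}\bigl(1+O(1/k)\bigr).
 \label{eq:defect-asymptotic}
\end{equation}
Take $w=it$ with $0\le t\le1$.  By \eqref{eq:logder} and $\delta>k^{-2}$,
\[
 2\pi-\Theta'(t)\ge\delta\cos1-O(\delta/k)-O(\kappa^k)>0.
\]
Integrating over $[0,1]$ gives $\Theta(1)<2\pi$.
\end{proof}

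\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:phase}, we have $|\Theta|<2\pi$ on $(-1,1)$.  By
Lemma~\ref{lem:phase}, the zeros of $p$ in $\D$ are thus real and simple, and
occur only where $\Theta\in\{0,\pm\pi\}$.  There are at most three.  By
Proposition~\ref{prop:logder} and Lemmas~\ref{lem:decomposition}
and~\ref{lem:completion}, the odd polynomial $Q^-_{f,m}$ has a simple zero at
the origin and at most two further zeros in $\D$.  If present, these are simple
real zeros $\pm b$.  Finally, Lemma~\ref{lem:decomposition} gives
\[
 Q^-_{f,m}(z)=(-1)^mz^NQ^-_{f,m}(1/z).
\]
So the degree is $N-1=k-3$, and the zeros outside $\overline\D$ are the
reciprocals of the nonzero zeros in $\D$, with the same multiplicities.
\end{proof}

\begin{remark}[Effectivity]
\label{rem:effective}
The implied constant in \eqref{eq:exp} is at most
$2\pi^2e^{4\pi}<6\cdot10^6$.  For $k\ge10^9$, every term $O(\kappa^k)$ above is
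less than $k^{-4}$, and the relative errors in \eqref{eq:logder},
\eqref{eq:theta} and \eqref{eq:defect-asymptotic} are less than $1/50$.  This
suffices at each step, so $K_0=10^9$ is admissible.  We have not tried to reduce
this value.
\end{remark}

\section{The transition, fixed weight, and finite exceptions}
\label{sec:consequences}

To see that the zeros on $\T$ are simple, we use one further observation
(compare \cite[Lemma 2.3]{Jin}).

\begin{lemma}[Distinct zeros on the circle]
\label{lem:winding}
If $p$ has $\nu$ zeros in $\D$ and none on $\T$, then $Q^-_{f,m}$ has at least
$N-2\nu$ distinct zeros on $\T$.
\end{lemma}

\begin{proof}
The map $p^*/p=z^N\overline p/p$ from $\T$ to itself has degree $N-2\nu$.  It
therefore takes the value $-(-1)^m$ at no fewer than $N-2\nu$ points.
\end{proof}

\subsection{The derivative-order transition}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
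We keep the notation of Section~\ref{sec:phase}.  Here $m\sim\theta N\log N$.
Put $L=J_{N-1,m}/J_{N-1,m-1}=\E_{N-1,m-1}[\log y]$.  Then \eqref{eq:parts} reads
\[
 \frac{2\pi}{\rho}=1+\frac{m}{NL}.
\]
Jensen's inequality places $L$ between $-\log\E_{N-1,m-1}[1/y]$ and
$\log\E_{N-1,m-1}[y]$.  By Lemma~\ref{lem:ratios}, this gives
\[
 \log\frac{N-1}{2\pi}\le L\le\log\frac{N}{\rho_{N,m-1}}\le\log\frac N\rho.
\]
The lower bound shows that $1/\rho$ is bounded.  Hence $L=\log N+O(1)$, and both
$\rho$ and $\Theta(1)$ tend to $2\pi/(1+\theta)$.  For large $k$,
Lemma~\ref{lem:phase} now shows that $p$ has no zero on $\T$, and that it has one
zero in $\D$ if $\theta>1$ and three if $\theta<1$.

If $\theta>1$, the origin and the $N-2$ distinct zeros from
Lemma~\ref{lem:winding} are all the zeros of $Q^-_{f,m}$.

Let $\theta<1$, and fix $x\in(0,1)$.  Proposition~\ref{prop:logder} gives
$p(x)/J=\sin(\rho x)+O(1/k)$.  Since $|p^*(x)|\le|x^NH(i/x)|$ and
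$|xy+i|\le y+1$, Lemma~\ref{lem:modes} and \eqref{eq:sandwich} give
\[
 |p^*(x)|\le x^NG(1/x)+O(\kappa^kJ)
 \le\bigl(x^Ne^{2\pi/x}+O(\kappa^k)\bigr)J.
\]
Thus $i^kQ^-_{f,m}(x)/J\to\sin(2\pi x/(1+\theta))$, uniformly in $f$.  The limit
changes sign at $(1+\theta)/2$, so the quartet is present and
$b\to(1+\theta)/2$.  The quartet, the origin and the $N-6$ distinct zeros from
Lemma~\ref{lem:winding} are $N-1$ distinct zeros.  Hence all zeros are simple.
\end{proof}

\subsection{Fixed weight}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
There are finitely many normalized eigenforms of weight $k$, so we may fix $f$.
Put $I_m(n)=\int_1^\infty f(iy)(\log y)^my^n\,dy$.  Take any $Y>1$ so large that
$f(iy)>0$ for $y\ge Y$.  As $m\to\infty$, the interval $[1,Y]$ contributes
$O_{f,Y}((\log Y)^m)$ to $I_m(n)$ for $0\le n<N$.  The interval $[Y,\infty)$
contributes $\gg_{f,Y}(\log 2Y)^m$ to $I_m(N-1)$, and on it $y^n\le y^{N-1}/Y$
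when $n<N-1$.  Hence $I_m(N-1)>0$ for large $m$, and
\[
 \limsup_{m\to\infty}\frac{|I_m(n)|}{I_m(N-1)}\le\frac1Y\qquad(0\le n<N-1).
\]
For odd $r$, the coefficient of $z^r$ in $p$ is $\pm\binom NrI_m(N-r)$.  Since
$Y$ may be arbitrarily large, $p(z)/p'(0)\to z$ coefficientwise.  With
Lemma~\ref{lem:decomposition}, this gives the degree and the limit in the
theorem.  It also shows that, for large $m$, the only zero of $p$ in
$\overline\D$ is a simple one at the origin.  Lemma~\ref{lem:winding} then
supplies $N-2=k-4$ distinct zeros on $\T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Theorem~\ref{thm:main} leaves finitely many weights.  Each has finitely many
eigenforms, and Theorem~\ref{thm:fixed} leaves finitely many $m$ for each.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CFI}
J.~B. Conrey, D.~W. Farmer, and \"O. Imamoglu,
\emph{The nontrivial zeros of period polynomials of modular forms lie on the
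unit circle}, Int. Math. Res. Not. (2013), no.~20, 4758--4771.

\bibitem{DR}
N. Diamantis and L. Rolen,
\emph{Eichler cohomology and zeros of polynomials associated to derivatives of
$L$-functions}, J. Reine Angew. Math. \textbf{770} (2021), 1--25.

\bibitem{DRSurvey}
N. Diamantis and L. Rolen,
\emph{Period polynomials, derivatives of $L$-functions, and zeros of
polynomials}, Res. Math. Sci. \textbf{5} (2018), Paper No.~9.

\bibitem{ER}
A. El-Guindy and W. Raji,
\emph{Unimodularity of zeros of period polynomials of Hecke eigenforms},
Bull. Lond. Math. Soc. \textbf{46} (2014), 528--536.

\bibitem{Jin}
S. Jin,
\emph{Odd parts of derivative period polynomials: zero geometry and a
logarithmic transition}, arXiv preprint, July 2026.

\bibitem{JMOS}
S. Jin, W. Ma, K. Ono, and K. Soundararajan,
\emph{Riemann hypothesis for period polynomials of modular forms},
Proc. Natl. Acad. Sci. USA \textbf{113} (2016), 2603--2608.

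\bibitem{KPB}
S. Karlin, F. Proschan, and R.~E. Barlow,
\emph{Moment inequalities of P\'olya frequency functions},
Pacific J. Math. \textbf{11} (1961), 1023--1033.

\bibitem{LS}
M.~N. Lal\'{\i}n and C.~J. Smyth,
\emph{Unimodularity of zeros of self-inversive polynomials},
Acta Math. Hungar. \textbf{138} (2013), 85--101.

\end{thebibliography}

\end{document}
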